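\documentclass[a4paper,leqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@thm
\makeatother

\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\To}{\Rightarrow}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\thick}{thick}
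\DeclareMathOperator{\silt}{silt}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}

\title[Silting-discrete graded path algebras: a short proof]
{A short proof of the classification of silting-discrete graded path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fushimi proved that the path algebra of a connected finite acyclic graded
quiver is silting-discrete exactly when it is derived-discrete, and exactly
when the quiver is Dynkin or is a cycle whose two total degrees differ. We
give a short proof over an arbitrary field. The obstruction to
silting-discreteness is an orthogonality condition on the underlying ungraded
modules. As a result, one family of representations of the $3$-Kronecker
quiver, given by the same formula for all gradings, settles every quiver that
properly contains a cycle.
\end{abstract}

\maketitle
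\tableofcontents

\section{Introduction}\label{section:intro}

By Gabriel's theorem, the connected acyclic quivers of finite representation
type are those of type ADE. Two finiteness conditions on derived categories
single out the same quivers. One is Vossieck's \emph{derived-discreteness}
\cite{V01}, which allows only finitely many objects with a given cohomology
dimension vector. The other concerns the silting objects of Keller--Vossieck
\cite{KV88}, whose partial order and mutations were studied by Aihara--Iyama
\cite{AI12}: an algebra is \emph{silting-discrete} \cite{Ai13} if all intervals
of this order are finite.

New discrete examples appear when the arrows of $Q$ have integer degrees and
$kQ$ is treated as a dg algebra with zero differential. Kalck--Yang
\cite{KY18} described the derived categories of such algebras. Aihara--Honma
\cite{AH24} decided silting-discreteness for graded Kronecker quivers in which
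at most two degrees occur. The general answer is due to Fushimi.

\begin{main}[{\cite[Theorem~1]{F26}}]\label{main:thm}
For a connected finite acyclic graded quiver $Q$, the following are equivalent.
\begin{itemize}
\item[(1)] $Q$ has type ADE, or $Q$ has type $\wt A$ and the total degree of
its clockwise arrows differs from that of its counter-clockwise arrows.
\item[(2)] The set $\ind(\pvd^{[-n,0]}kQ)$ is finite for all $n\ge0$.
\item[(3)] $kQ$ is silting-discrete.
\end{itemize}
\end{main}

In related work, Chang--Jin--Schroll--Wang \cite{CJSW} study
silting-discreteness of graded gentle and skew-gentle algebras, and
Fushimi--Xing \cite{FX26} classify derived-discrete non-positively graded
algebras.

The substantial implication is $(3)\To(1)$, and the only earlier proof we know
is that of \cite{F26}. It enlarges the field and uses a dg version of the
theorem of Hara--Wemyss on completing pre-simple-minded collections (see
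\cite{HW22,HW25}). A case analysis with deletions, contractions and mutations
leads to three families of quivers. Each family needs its own infinite
pre-simple-minded collection, whose shape depends on the degrees of the arrows.
Kronecker quivers with many arrows also need Koszul duality.

We use a different obstruction. Suppose that there are infinitely many pairs of
graded modules $Y_\lambda,M_\lambda$, all living in one finite range of
degrees, such that
\[
\Hom_{kQ}(Y_\lambda,M_\mu)=0=\Ext^1_{kQ}(Y_\lambda,M_\mu)
\quad\Longleftrightarrow\quad\lambda\ne\mu .
\]
A mutation argument shows that $kQ$ is then not silting-discrete. The displayed
condition does not involve the grading, and the existence of such pairs passes
to $Q$ from any subquiver, full or not. It is therefore enough to treat a cycle
with one extra arrow, and an exceptional pair reduces this to the $3$-Kronecker
quiver. There we write down modules of dimension vectors $(3,6)$ and $(3,3)$
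and compute a single Hom space. The external inputs are basic facts on silting
objects and dg algebras, and the classical representation theory of quivers.

Several ingredients come from earlier work. For $(1)\To(2)\To(3)$ we follow
\cite{F26}. Lemma~\ref{lem:maximal} uses the method of mutating towards a given
object from \cite{AI12,Ai13,AM17}, and it is a close relative of the results on
$t$-structures and large silting objects in \cite{PSZ18,AMY19,APV24}.
Lemma~\ref{lem:formal} is known (see \cite{KY18}). The orthogonality relation
is that of Geigle--Lenzing \cite{GL91} and Schofield \cite{S91}. The embedding
in Lemma~\ref{lem:pair} is a standard bimodule construction (cf.\ \cite{R76}),
and exceptional pairs of Kronecker type were found in ungraded wild quivers in
\cite[Section~3]{DHKK14}. We prove all of these lemmas in the form needed.

\medskip\noindent
\textbf{Organization.}
Section~\ref{section:pre} establishes the obstruction and two ways of
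transporting it between quivers. Section~\ref{section:main} deduces
Theorem~\ref{main:thm} from the $3$-Kronecker case, which is the subject of
Section~\ref{section:family}.

\medskip\noindent
\textbf{Conventions and notation.}
The field $k$ is arbitrary. Quivers are finite and have no oriented cycles.
Subquivers need not be full, and a \emph{cycle} is a quiver of type $\wt A_m$
with $m\ge1$. Modules are finite-dimensional right modules. Paths are composed
from left to right, so modules are representations of $Q$; the other convention
replaces $Q$ by its opposite, which does not affect (1). The symbols
$\Hom_{kQ}$ and $\Ext^1_{kQ}$ always refer to the underlying \emph{ungraded}
modules.

\section{Preliminaries}\label{section:pre}

\subsection{Silting theory}

Let $\T$ be a $k$-linear Krull--Schmidt triangulated category with shift
$\Sigma$, in which $\Hom^*(X,Y):=\bigoplus_{i\in\ZZ}\Hom(X,\Sigma^iY)$ is
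finite-dimensional for all $X,Y$. For $Z\in\T$ put
\[
\UU(Z):=\{X\in\T\mid\Hom(Z,\Sigma^iX)=0\text{ for all }i>0\}.
\]
This subcategory is closed under $\Sigma$, extensions and direct summands. An
object $T$ is \emph{silting} if $T\in\UU(T)$ and $\thick T=\T$. Let $\silt\T$
be the set of isomorphism classes of basic silting objects, and write $T\ge T'$
if $T'\in\UU(T)$. We use three facts from \cite[Section~2]{AI12}, in which
$T\in\silt\T$.
\begin{itemize}
\item[(S1)] The relation $\ge$ is a partial order on $\silt\T$.
\item[(S2)] $\UU(T)$ is the closure of $\{\Sigma^iT\mid i\ge0\}$ under
extensions and direct summands. Dually, $\{X\mid T\in\UU(X)\}$ is the
corresponding closure of $\{\Sigma^iT\mid i\le0\}$.
\item[(S3)] Let $T=X\oplus U$ with $X$ indecomposable, and let
$X^*\to E\to X\to\Sigma X^*$ be a triangle in which $E\to X$ is a minimal right
$\add U$-approximation. Then $X^*\oplus U$ is silting and $X^*\oplus U>T$.
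\end{itemize}
The category $\T$ is \emph{silting-discrete} if there is $A\in\silt\T$ such
that $\{T\mid A\ge T\ge\Sigma^lA\}$ is finite for all $l\ge0$. Any silting
object lies between two shifts of $A$, so this says that $\silt\T$ is non-empty
and all of its intervals are finite.

\begin{lem}\label{lem:maximal}
Let $Z\in\T$ be any object. If $T$ is maximal among the basic silting objects
lying in $\UU(Z)$, then $\UU(T)=\UU(Z)$.
\end{lem}

\begin{proof}
By (S2) we have $\UU(T)\subseteq\UU(Z)$. Suppose that
$M\in\UU(Z)\setminus\UU(T)$. Let $m\ge1$ be the largest integer with
$\Hom(T,\Sigma^mM)\ne0$, and put $N=\Sigma^mM$. Then $N\in\UU(T)$ and
$\Hom(Z,N)=0$. Minimal right $\add T$-approximations give triangles
\[
N_1\to T_0\to N\to\Sigma N_1,\qquad N_2\to T_1\to N_1\to\Sigma N_2
\]
with $T_0\ne0$ and $N_1,N_2\in\UU(T)\subseteq\UU(Z)$. The composite
$T_1\to N_1\to T_0$ is a radical map, by minimality of $T_0\to N$. It becomes
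surjective under $\Hom(Z,-)$, because $\Hom(Z,N)=0=\Hom(Z,\Sigma N_2)$.

Choose an indecomposable summand $X$ of $T_0$ and write $T=X\oplus U$. We have
just seen that every map $Z\to X$ factors through a radical map $T_1\to X$.
Hence
\[
\Hom(Z,X)=\{\text{maps factoring through }\add U\}+\rad\End(X)\cdot\Hom(Z,X).
\]
By Nakayama's lemma, every map $Z\to X$ factors through $\add U$. So for the
triangle in (S3), the map $\Hom(Z,E)\to\Hom(Z,X)$ is surjective. As
$E,X\in\UU(Z)$, this gives $X^*\in\UU(Z)$. Now $X^*\oplus U>T$ contradicts the
maximality of $T$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $\Lambda$ be an infinite set, and let $Y_\lambda,M_\lambda$
$(\lambda\in\Lambda)$ lie in the extension closure of one finite set of objects
of $\T$. Suppose that $\Hom^*(Y_\lambda,M_\mu)=0$ if and only if
$\lambda\ne\mu$. Then $\T$ is not silting-discrete.
\end{prop}

\begin{proof}
Suppose that it is, and fix $A\in\silt\T$. By the first hypothesis there is
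$c\ge0$ such that $\Hom(X,\Sigma^iX')=0$ whenever $|i|>c$ and $X,X'$ are among
$A$, the $Y_\lambda$ and the $M_\lambda$. Put
$Z_\lambda=\Sigma^{-c}A\oplus\Sigma^{c+1}Y_\lambda$. The choice of $c$ gives
$\Sigma^{2c+1}A\in\UU(Z_\lambda)$, and
\[
M_\mu\in\UU(Z_\lambda)\iff\Hom^*(Y_\lambda,M_\mu)=0\iff\lambda\ne\mu .
\]
In particular, the subcategories $\UU(Z_\lambda)$ are pairwise distinct.

The basic silting objects $T\in\UU(Z_\lambda)$ with $T\ge\Sigma^{2c+1}A$ form a
non-empty subset of the finite interval
$\{T\mid\Sigma^{-c}A\ge T\ge\Sigma^{2c+1}A\}$. Let $T_\lambda$ be a maximal
element of this subset. It is then maximal among all basic silting objects in
$\UU(Z_\lambda)$, so $\UU(T_\lambda)=\UU(Z_\lambda)$ by
Lemma~\ref{lem:maximal}. Thus the $T_\lambda$ are infinitely many distinct
elements of a finite interval, which is absurd.
\end{proof}

\subsection{Graded modules and formal dg algebras}

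Let $Q$ be a graded quiver, and let $\D(kQ)$ be the derived category of the dg
algebra $kQ$ with zero differential \cite{K94}. Put $\per kQ=\thick kQ$. Let
$\pvd kQ$ consist of the objects with finite-dimensional total cohomology, and
$\pvd^{[a,b]}kQ$ of those among them whose cohomology lies in degrees $[a,b]$.
We regard graded modules as dg modules with zero differential.

For modules $Y$ and $M$, write $Y\perp M$ if
$\Hom_{kQ}(Y,M)=0=\Ext^1_{kQ}(Y,M)$. A module $X$ is \emph{exceptional} if
$\End_{kQ}(X)=k$ and $\Ext^1_{kQ}(X,X)=0$. Recall the formula for the Euler
form \cite{R76}:
\begin{equation}\label{eq:euler}
\dim\Hom_{kQ}(Y,M)-\dim\Ext^1_{kQ}(Y,M)
=\sum_{i\in Q_0}\dim Y_i\dim M_i-\sum_{\alpha\colon i\to j}\dim Y_i\dim M_j .
\end{equation}

\begin{lem}\label{lem:formal}
\begin{itemize}
\item[(a)] Each $X\in\pvd kQ$ is isomorphic to the graded module $H^*X$, and
$\pvd kQ=\per kQ$.
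\item[(b)] Graded modules $Y,M$ satisfy $\Hom^*_{\D(kQ)}(Y,M)=0$ if and only if
$Y\perp M$.
\end{itemize}
\end{lem}

\begin{proof}
A graded module $Y$ has a graded projective resolution
$0\to P_1\to P_0\to Y\to0$, which gives a triangle in $\D(kQ)$. In particular
$Y\in\per kQ$. For a graded projective module $P$, taking cohomology identifies
$\Hom^*_{\D(kQ)}(P,X)$ with $\Hom_{kQ}(P,H^*X)$ as a graded space. Thus both
conditions in (b) say that $\Hom_{kQ}(P_0,M)\to\Hom_{kQ}(P_1,M)$ is bijective.

For (a), take $Y=H^*X$. The surjection $P_0\to Y$ comes from a morphism
$P_0\to X$ that vanishes on $P_1$. This factors through a morphism $Y\to X$,
which is the identity on cohomology. Finally, $\per kQ\subseteq\pvd kQ$ since
$kQ$ is finite-dimensional.
\end{proof}

Since $kQ$ is finite-dimensional and idempotents split in $\per kQ$, this
category satisfies our assumptions on $\T$. We call $kQ$ silting-discrete when
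$\per kQ$ is.

\begin{dfn}
A \emph{separating family} for $Q$ is an infinite family
$(Y_\lambda,M_\lambda)_{\lambda\in\Lambda}$ of pairs of graded $kQ$-modules,
all concentrated in one finite interval of degrees, such that
$Y_\lambda\perp M_\mu$ if and only if $\lambda\ne\mu$.
\end{dfn}

\begin{cor}\label{cor:not-sd}
If $Q$ has a separating family, then $kQ$ is not silting-discrete.
\end{cor}

\begin{proof}
The modules in the family are iterated extensions of the finitely many graded
simple modules in the given range of degrees. Apply
Proposition~\ref{prop:criterion} and Lemma~\ref{lem:formal}(b).
\end{proof}

\begin{rmk}\label{rmk:regrade}
Given $h\colon Q_0\to\ZZ$, replace the degree of each arrow
$\alpha\colon i\to j$ by $\deg\alpha+h(j)-h(i)$. The new path algebra is the dg
endomorphism algebra of the generator $\bigoplus_i\Sigma^{h(i)}e_ikQ$, so
$\per kQ$ is unchanged up to equivalence \cite{K94}. As $Q$ is acyclic, some
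$h$ makes all degrees non-positive; hence $\per kQ$ has a silting object. If
$Q$ is a tree, or a cycle whose two total degrees agree, then some $h$ makes
all degrees zero.
\end{rmk}

\subsection{Two reductions for graded quivers}

\begin{lem}\label{lem:sub}
If a subquiver $Q'$ of $Q$ has a separating family, then so does $Q$.
\end{lem}

\begin{proof}
Let $e\in kQ$ be the unit of $kQ'$. A path starting in $Q'$ is uniquely a path
of $Q'$ followed by a path that does not begin with an arrow of $Q'$. So $ekQ$
is a projective left $kQ'$-module. The functor $F=-\otimes_{kQ'}ekQ$ is
therefore exact. It also preserves projectives and is left adjoint to
restriction. Hence $FY\perp M$ if and only if $Y\perp M|_{Q'}$.

Given a separating family $(Y_\lambda,M_\lambda)$ for $Q'$, replace $Y_\lambda$
by $FY_\lambda$ and extend $M_\lambda$ by zero on the remaining vertices and
arrows. The degrees stay bounded because $ekQ$ is finite-dimensional.
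\end{proof}

Let $K$ be the $3$-Kronecker quiver, with three parallel arrows $a_1,a_2,a_3$.

\begin{lem}\label{lem:pair}
Let $Q_0=I\sqcup J$, with no arrow from $J$ to $I$. Let $X$ and $X'$ be graded
exceptional modules over the full subquivers on $I$ and $J$, respectively.
Suppose that
\[
H:=\bigoplus_{\substack{\alpha\colon i\to j\\ i\in I,\ j\in J}}\Hom_k(X_i,X'_j)
\]
has dimension $3$. Then, for a suitable grading of $K$, every separating family
for $K$ yields one for $Q$.
\end{lem}

\begin{proof}
Choose a basis $h_1,h_2,h_3$ of $H$ in which $h_r$ is a homogeneous map in the
summand of an arrow $\alpha_r$, and put $\deg a_r=\deg\alpha_r-\deg h_r$. For a
representation $N=(a_r\colon V\to W)_r$ of $K$, let $GN$ be the representation
of $Q$ that is $X\otimes V$ on $I$ and $X'\otimes W$ on $J$, with the arrows
from $I$ to $J$ acting by
\[
\textstyle\sum_rh_r\otimes a_r\in H\otimes\Hom_k(V,W).
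\]
The functor $G$ is exact. It takes graded modules to graded modules, and
enlarges the range of degrees by an amount independent of $N$.

Since $\End X=\End X'=k$, a morphism $GN\to GN'$ is a pair
$(1\otimes f,1\otimes g)$ with $\sum_rh_r\otimes(ga_r-a'_rf)=0$. So $G$ is
fully faithful. Its essential image consists of all modules whose restrictions
to $I$ and $J$ lie in $\add X$ and $\add X'$. This class is closed under
extensions, as $X$ and $X'$ have no self-extensions. Thus $G$ induces
isomorphisms on $\Hom$ and $\Ext^1$, and so preserves separating families.
\end{proof}

\section{Main theorem}\label{section:main}

We need one explicit construction, which is carried out in
Section~\ref{section:family}.

\begin{prop}\label{prop:kronecker}
For every grading, the $3$-Kronecker quiver $K$ has a separating family.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
$(1)\To(2)$: Let $\wt Q$ be the quiver with vertex set $Q_0\times\ZZ$ and an
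arrow $(i,l)\to(j,l+\deg\alpha)$ for each $\alpha\colon i\to j$ and $l\in\ZZ$.
Graded modules concentrated in $[-n,0]$ are the representations of its full
subquiver on $Q_0\times[-n,0]$. If $Q$ is Dynkin, then $\wt Q$ is a disjoint
union of copies of $Q$. If $Q$ is a cycle whose total degrees differ by
$d\ne0$, then each turn around $Q$ changes $l$ by $d$, so $\wt Q$ is a disjoint
union of infinite lines. In both cases, every finite subquiver of $\wt Q$ is a
disjoint union of Dynkin quivers. Gabriel's theorem and
Lemma~\ref{lem:formal}(a) give (2).

\medskip\noindent
$(2)\To(3)$: By Remark~\ref{rmk:regrade} there is a basic silting object $A$,
say in $\pvd^{[a,b]}kQ$. If $A\ge T\ge\Sigma^lA$, then $T\in\pvd^{[a-l,b]}kQ$
by (S2). This subcategory is a shift of one in (2), so it has finitely many
indecomposable objects, and hence finitely many basic objects.

\medskip\noindent
$(3)\To(1)$: Assume that (1) fails. Suppose first that $Q$ is a tree or a
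cycle. By Remark~\ref{rmk:regrade} we may take the grading to be trivial. Since
$Q$ is not Dynkin, the preprojective modules $\tau^{-j}kQ$ $(j\ge0)$ are
pairwise non-isomorphic basic tilting modules; this is classical (see
\cite[Chapter~VIII]{ARS95} and \cite{H88}). They all lie between $kQ$ and
$\Sigma kQ$, so (3) fails.

Otherwise $Q$ properly contains a cycle $C$. As $Q$ is connected, some arrow
$\gamma$ outside $C$ has an endpoint on $C$. We show that $Q$ has a separating
family, which suffices by Corollary~\ref{cor:not-sd}. By Lemma~\ref{lem:sub} we
may assume that $Q=C\cup\gamma$. By Proposition~\ref{prop:kronecker}, it
remains to find $I,J,X,X'$ as in Lemma~\ref{lem:pair}.

\medskip
\textsc{Case 1}: both endpoints of $\gamma\colon u\to v$ lie on $C$.
Travel from $u$ to $v$ along either arc of $C$. Some arrow of that arc points
in the direction of travel, since otherwise the arc and $\gamma$ would form an
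oriented cycle. Remove one such arrow from each arc. This splits $C$ into two
quivers of type $A$, with vertex sets $I\ni u$ and $J\ni v$. Exactly three
arrows of $Q$ join them, all from $I$ to $J$. Let $X$ and $X'$ have $k$ at each
vertex and the identity on each arrow. These modules are exceptional, they can
be graded because their quivers are trees, and $\dim H=3$.

\medskip
\textsc{Case 2}: $\gamma$ joins $u\in C_0$ to a vertex $v\notin C_0$.
Choose a source $s$ of $C$, with outgoing arrows $\alpha,\beta$ in $C$. Put
$r=3$ if $u=s$, and $r=2$ otherwise. Define a representation $L$ of $C$ by the
spaces of polynomials
\[
L_s=\langle1,z,\dots,z^{r-1}\rangle,\qquad
L_i=\langle1,z,\dots,z^r\rangle\quad(i\ne s).
\]
Here $\alpha$ is the inclusion, $\beta$ is multiplication by $z$, and all other
arrows are identities. By the choice of $r$ we have $\dim L_u=3$.

Joining each basis monomial to its images under the arrows produces a graph of
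type $A$, so $L$ can be graded. An endomorphism of $L$ acts by one and the same
map $g$ at all $i\ne s$, and by the restriction of $g$ at $s$. Commutation with
$\beta$ gives $g(z^j)=z^jg(1)$ for $j\le r$, and the case $j=r$ forces
$g(1)\in k$. Thus $\End L=k$. For the pair $(L,L)$, the right-hand side of
\eqref{eq:euler} equals $\frac12\sum_{i\to j}(\dim L_i-\dim L_j)^2=1$, so $L$
is exceptional.

Take the parts $C_0$ and $\{v\}$, with the modules $L$ and $k$, and name them
so that $\gamma$ goes from $I$ to $J$. Then $\dim H=\dim L_u=3$.
\end{proof}

\begin{eg}
Here is how the three families of \cite{F26} fit into the proof. The quiver
$1\rightrightarrows2\to3$, with parallel arrows of degrees $0,-n$ and last
arrow of degree $0$, falls under Case~2 with $r=2$. The resulting grading of
$K$ is $(0,-n,-2n)$. The quiver $1\rightrightarrows2\leftleftarrows3$ falls
under Case~2 once any one arrow is discarded. A Kronecker quiver with at least
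three arrows falls under Case~1 once all but three are discarded.
\end{eg}

\section{An infinite separating family}\label{section:family}

We now prove Proposition~\ref{prop:kronecker}. Indices are read modulo $3$, and
$d_i:=\deg a_i$. For each monic irreducible polynomial $p\ne z$ in $k[z]$,
choose an element $\lambda$ of an algebraic closure of $k$ with
$p(\lambda^3)=0$. The chosen elements are non-zero, and they form an infinite
set $\Lambda$ even when $k$ is finite.

For $\lambda\in\Lambda$, let $Y_\lambda$ be the following $k(\lambda)$-linear
representation of $K$. It has basis $v_1,v_2,v_3$ at the source and basis
$u_1,u_2,u_3,w_1,w_2,w_3$ at the sink, and
\[
v_ia_i=u_i,\qquad v_ia_{i-1}=w_{i+1},\qquad v_ia_{i+1}=\lambda w_{i-1}.
\]
It is graded by
\[
\deg v_i=d_i,\qquad\deg u_i=2d_i,\qquad\deg w_i=d_{i-1}+d_{i+1}.
\]
Let $M_\lambda$ be the quotient of $Y_\lambda$ by the $k(\lambda)$-span of
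$u_1,u_2,u_3$. We regard both as graded $kK$-modules.

\begin{rmk}
The module $Y_\lambda$ consists of the linear and quadratic parts of the skew
polynomial ring with relations $v_iv_{i+1}=\lambda v_{i+1}v_i$, on which $a_i$
acts as right multiplication by $v_i$. This ring is $\ZZ^3$-graded, which is
why one formula serves all $(d_1,d_2,d_3)$.
\end{rmk}

\begin{proof}[Proof of Proposition~\ref{prop:kronecker}]
The degrees occurring in $Y_\lambda$ and $M_\lambda$ do not depend on
$\lambda$, and the quotient map shows that
$\Hom_{kK}(Y_\lambda,M_\lambda)\ne0$. It remains to prove
$Y_\lambda\perp M_\mu$ for $\lambda\ne\mu$. The dimension vectors of these
modules are multiples of $(3,6)$ and $(3,3)$, and
\[
3\cdot3+6\cdot3-3\cdot(3\cdot3)=0 .
\]
So by \eqref{eq:euler} it is enough to show that every homomorphism
$f\colon Y_\lambda\to M_\mu$ is zero.

For $t\in k(\lambda)$ write $f(tv_i)=\sum_jc_{i,j}(t)v_j$, where the maps
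$c_{i,j}\colon k(\lambda)\to k(\mu)$ are $k$-linear. In $Y_\lambda$ we have
$(tv_{i+1})a_{i-1}=(\lambda tv_{i-1})a_{i+1}$. Applying $f$ gives
\[
c_{i+1,i}(t)\,w_{i+1}+\mu\,c_{i+1,i+1}(t)\,w_i
=\mu\,c_{i-1,i}(\lambda t)\,w_{i-1}+c_{i-1,i-1}(\lambda t)\,w_i .
\]
Comparing coefficients, we find that $c_{i,j}=0$ for $i\ne j$, and that
$c_{i-1,i-1}(\lambda t)=\mu\,c_{i+1,i+1}(t)$. Three applications of the last
identity give
\[
c_{i,i}(\lambda^3t)=\mu^3c_{i,i}(t).
\]
Let $p$ be the minimal polynomial of $\lambda^3$ over $k$. Then
$p(\mu^3)\,c_{i,i}(t)=c_{i,i}(p(\lambda^3)t)=0$, while $p(\mu^3)\ne0$ by the
choice of $\Lambda$. Hence $c_{i,i}=0$ too, and $f$ vanishes at the source.
Since $Y_\lambda$ is generated at the source, $f=0$.
\end{proof}

\begin{thebibliography}{DHKK14}

\bibitem[AMY19]{AMY19} T.~Adachi, Y.~Mizuno and D.~Yang,
\emph{Discreteness of silting objects and $t$-structures in triangulated
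categories}, Proc. Lond. Math. Soc. \textbf{118} (2019), 1--42.

\bibitem[Ai13]{Ai13} T.~Aihara, \emph{Tilting-connected symmetric algebras},
Algebr. Represent. Theory \textbf{16} (2013), 873--894.

\bibitem[AH24]{AH24} T.~Aihara and T.~Honma, \emph{When is the
silting-discreteness inherited?}, Nagoya Math. J. \textbf{256} (2024),
905--927.

\bibitem[AI12]{AI12} T.~Aihara and O.~Iyama, \emph{Silting mutation in
triangulated categories}, J. Lond. Math. Soc. \textbf{85} (2012), 633--668.

\bibitem[AM17]{AM17} T.~Aihara and Y.~Mizuno, \emph{Classifying tilting
complexes over preprojective algebras of Dynkin type}, Algebra Number Theory
\textbf{11} (2017), 1287--1315.

\bibitem[APV24]{APV24} L.~Angeleri H\"ugel, D.~Pauksztello and J.~Vit\'oria,
\emph{Fishing for complements}, arXiv:2402.13356.

\bibitem[ARS95]{ARS95} M.~Auslander, I.~Reiten and S.~O.~Smal\o,
\emph{Representation theory of Artin algebras}, Cambridge University Press,
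1995.

\bibitem[CJSW]{CJSW} W.~Chang, H.~Jin, S.~Schroll and Q.~Wang, \emph{On the
$\tau$-tilting finiteness and silting-discreteness of graded (skew-)gentle
algebras}, arXiv:2512.24316.

\bibitem[DHKK14]{DHKK14} G.~Dimitrov, F.~Haiden, L.~Katzarkov and
M.~Kontsevich, \emph{Dynamical systems and categories}, Contemp. Math.
\textbf{621} (2014); arXiv:1307.8418.

\bibitem[F26]{F26} R.~Fushimi, \emph{Silting-discrete graded path algebras},
arXiv:2605.23704.

\bibitem[FX26]{FX26} R.~Fushimi and B.~Xing, \emph{A classification of
derived-discrete graded algebras}, arXiv:2606.15274.

\bibitem[GL91]{GL91} W.~Geigle and H.~Lenzing, \emph{Perpendicular categories
with applications to representations and sheaves}, J. Algebra \textbf{144}
(1991), 273--343.

\bibitem[H88]{H88} D.~Happel, \emph{Triangulated categories in the
representation theory of finite dimensional algebras}, Cambridge University
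Press, 1988.

\bibitem[HW22]{HW22} W.~Hara and M.~Wemyss, \emph{Spherical objects in
dimensions two and three}, arXiv:2205.11552.

\bibitem[HW25]{HW25} W.~Hara and M.~Wemyss, \emph{Spherical and semibrick
classifications}, arXiv:2509.02009.

\bibitem[KY18]{KY18} M.~Kalck and D.~Yang, \emph{Derived categories of graded
gentle one-cycle algebras}, J. Pure Appl. Algebra \textbf{222} (2018),
3005--3035.

\bibitem[K94]{K94} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole
Norm. Sup. \textbf{27} (1994), 63--102.

\bibitem[KV88]{KV88} B.~Keller and D.~Vossieck, \emph{Aisles in derived
categories}, Bull. Soc. Math. Belg. S\'er. A \textbf{40} (1988), 239--253.

\bibitem[PSZ18]{PSZ18} D.~Pauksztello, M.~Saor\'{\i}n and A.~Zvonareva,
\emph{Contractibility of the stability manifold for silting-discrete algebras},
Forum Math. \textbf{30} (2018), 1255--1263.

\bibitem[R76]{R76} C.~M.~Ringel, \emph{Representations of $K$-species and
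bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem[S91]{S91} A.~Schofield, \emph{Semi-invariants of quivers}, J. Lond.
Math. Soc. \textbf{43} (1991), 385--395.

\bibitem[V01]{V01} D.~Vossieck, \emph{The algebras with discrete derived
category}, J. Algebra \textbf{243} (2001), 168--176.

\end{thebibliography}

\end{document}
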